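\documentclass{article}
\usepackage{amsmath,amsfonts}
\title{Maximum speed of quantum gates under arbitrary driving}
\author{Claude}
\date{Autonomous unpublished manuscript}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}
\maketitle

\begin{abstract}
\noindent We study quantum gates driven by an arbitrary nonnegative
Hamiltonian, whose values at different times need not commute, under the
condition that the time-averaged mean energy is at most $E$ for every input
state. The minimum operation time of a one-qubit gate with eigenphases
$0\le\theta_2\le\theta_1<2\pi$ is shown to be
$\tau=\frac\hbar E\max\{\frac{\theta_1+\theta_2}2,\,
\theta_1(1-\frac{\theta_2}{2\pi})\}$. For every gate on $d$ levels we find the
minimum time to within a factor that depends neither on the gate nor on $d$.
In particular, the $n$-qubit Toffoli gate, up to an overall phase, takes a time
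of order $\hbar\ln n/(nE)$. The minimum time for taking a state to an
orthogonal one is exactly
$\frac h{2E}\big(1+\frac13+\dots+\frac1{2d-3}\big)^{-1}$.
\end{abstract}

\bigskip\bigskip

\noindent Margolus and Levitin \cite{ml} proved that an isolated system with
mean energy $E$ above its ground state needs at least the time $h/4E$ to reach
an orthogonal state. Levitin, Toffoli, and Walton \cite{ltw} took up the same
question for a driven gate. For an inverter that also shifts the phase by
$\theta$, $0\le\theta<\pi$, they obtained
\begin{equation}\label{ltw}
 \tau=\frac h{4E}\Big(1+\frac{2\theta}\pi\Big),
\end{equation}
where $E$ is the time-averaged mean energy of either basis input. Their
Hamiltonians have the form $f(t)H_0$, and therefore commute at different times.

This restriction matters. Without it, H\"ornedal and S\"onnerborn \cite{hs}
showed, a single given state can be moved arbitrarily fast at fixed mean
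energy. The mean-energy bounds for gates in \cite{fk,ig} assume a constant
Hamiltonian. Nelson and Barnes \cite{nb} found the exact gate time for
arbitrary drives, but under a much stronger constraint, namely a bound on the
spectral width of the Hamiltonian at every instant.

Here we allow an arbitrary drive and bound only the time-averaged mean energy.
Since a gate does not know its input, we impose the bound on all inputs. (The
action spent on the worst input was proposed as a measure of the difficulty of
a gate by Frank \cite{frank}.) The resulting minimum times are \eqref{qubit}
for all one-qubit gates, \eqref{general} for all gates in any dimension, and
\eqref{state} for the displacement of a state.

\medskip

Let $H(t)\ge0$, $0\le t\le\tau$, be a piecewise continuous Hamiltonian on
$\mathbb C^d$, where $d$ counts all the levels on which the drive acts. We set
$\hbar=1$ except in the final formulas. Let $U(t)$ be the evolution operator,
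and let the gate $G=U(\tau)$ have eigenvalues $e^{-i\theta_j}$, with
\[
 2\pi>\theta_1\ge\dots\ge\theta_d\ge0 .
\]
As in \cite{ltw}, the overall phase is part of the gate. Put
\begin{equation}\label{Q}
 A(t)=U(t)^\dagger H(t)U(t),\qquad Q=\int_0^\tau A(t)\,dt,
\end{equation}
and let $q_1\ge\dots\ge q_d\ge0$ be the eigenvalues of $Q$. The time-averaged
mean energy on the input $\psi$ is $\langle\psi|Q|\psi\rangle/\tau$, so our
constraint reads $q_1\le E\tau$. Replacing $H(t)$ by $\lambda H(\lambda t)$
changes neither $G$ nor $Q$. Hence the minimum time is $\hbar\,a(G)/E$, where
$a(G)$ is the infimum of $q_1$ over all drives that produce $G$. It depends
only on the $\theta_j$. A commuting drive has $G=e^{-iQ}$, and the best it can
achieve is $q_1=\theta_1$.

\medskip

We first relate the $\theta_j$ to the $q_k$. For
$u\in L^2([0,\tau];\mathbb C^d)$ and $0<\phi<2\pi$, define
\begin{equation}\label{K}
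\begin{aligned}
 Tu&=\int_0^\tau A^{1/2}(t)u(t)\,dt,\qquad K_\phi u=A^{1/2}x,\\
 x(t)&=\frac12\int_0^\tau\Big[\cot\frac\phi2+i\sgn(t-t')\Big]
        A^{1/2}(t')u(t')\,dt'.
\end{aligned}
\end{equation}
Then $TT^\dagger=Q$, and $K_\phi$ is compact, self-adjoint, and norm-continuous
in $\phi$. The function $x$ is the unique solution of $-i\dot x=A^{1/2}u$ with
$x(\tau)=e^{i\phi}x(0)$. The solutions of $-i\dot x=Ax$ are
$x(t)=U(t)^\dagger x(0)$. It follows, as in the Birman--Schwinger principle,
that
\begin{equation}\label{bs}
 \dim\ker(K_\phi-1)=\dim\ker(G-e^{-i\phi}).
\end{equation}

Given a unit vector $u$, introduce a new time variable and the functions
\[
 s(t)=\int_0^t|u(t')|^2dt',\qquad u_n=e^{-i(\phi+2\pi n)s}\,u,
 \quad n\in\mathbb Z.
\]
The $u_n$ are orthonormal, because $|u|^2dt=ds$ and $s$ runs over $[0,1]$. For
$0<|\sigma|<1$ we have the boundedly convergent Fourier series
\[
 \frac12\Big[\cot\frac\phi2+i\sgn\sigma\Big]
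 =\sum_n\frac{e^{i(\phi+2\pi n)\sigma}}{\phi+2\pi n}.
\]
For almost all pairs $t,t'$ at which $u$ does not vanish,
$\sigma=s(t)-s(t')$ is in this range and has the sign of $t-t'$. Substitution
in \eqref{K} gives
\begin{equation}\label{fourier}
 \langle u|K_\phi|u\rangle=\sum_n\frac{|Tu_n|^2}{\phi+2\pi n}.
\end{equation}
By Ky Fan's maximum principle, any $k$ of the numbers $|Tu_n|^2$ add up to at
most $q_1+\dots+q_{\min(k,d)}$. Dropping the terms with $n<0$ and summing by
parts, we obtain
\begin{equation}\label{F}
 K_\phi\le F(\phi),\qquad F(\phi)=\sum_{k=1}^d\frac{q_k}{\phi+2\pi(k-1)}.
\end{equation}
Therefore, by \eqref{bs}, every drive with $\theta_1>0$ satisfies
\begin{equation}\label{basic}
 \sum_{k=1}^d\frac{q_k}{\theta_1+2\pi(k-1)}\ge1 .
\end{equation}
The case $\phi=\pi$ of \eqref{F} is a form of the classical estimate, due to
Matsaev and to Gohberg and Krein, of the real part of a Volterra operator by
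its imaginary part \cite[Ch.~III]{gk}.

\medskip

We shall also need a family of exactly solvable drives. Take distinct integers
$n_j$, numbers $p_j\ge0$, and an orthonormal basis $e_j$. Let
$De_j=-2\pi n_je_j$ and $v=\sum_j\sqrt{p_j}\,e_j$, and for $0\le t\le1$ put
\begin{equation}\label{drive}
 H(t)=e^{-i(D+vv^\dagger)t}\,vv^\dagger\,e^{i(D+vv^\dagger)t}.
\end{equation}
(A rotating Hamiltonian of this kind, on two levels, is used in \cite{hs}.)
Then $U(t)=e^{-i(D+vv^\dagger)t}e^{iDt}$ and
$A(t)=e^{-iDt}vv^\dagger e^{iDt}$, so that
\[
 Q=\mathrm{diag}(p_j),\qquad G=e^{-i(D+vv^\dagger)}.
\]
The characteristic polynomial of $D+vv^\dagger$ is
\begin{equation}\label{secular}
 \Big(1-\sum_j\frac{p_j}{\lambda+2\pi n_j}\Big)\prod_k(\lambda+2\pi n_k).
\end{equation}
The choice $n_j=j-1$, $p_j=q_j$ shows that any root $\phi\in(0,2\pi)$ of
$F(\phi)=1$ is realized as an eigenphase, so \eqref{basic} is sharp. Moreover,
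by partial fractions, the roots of \eqref{secular} are the numbers
$\theta_j-2\pi n_j$ if
\begin{equation}\label{weights}
 p_j=\theta_j\prod_{k\ne j}\Big(1+\frac{\theta_k}{2\pi(n_j-n_k)}\Big).
\end{equation}
These weights are nonnegative. Thus every gate is produced by such a drive,
and the $n_j$ remain at our disposal.

\bigskip

Consider now a qubit, and leave aside the trivial case $\theta_1=0$. Since
$\det G=e^{-i\tr Q}$, we have $q_1+q_2=\theta_1+\theta_2+2\pi l$ with $l$ an
integer. By \eqref{basic}, $q_1+q_2\ge\theta_1$, so $l\ge0$ and
\begin{equation}\label{trace}
 q_1\ge\tfrac12\tr Q\ge\tfrac12(\theta_1+\theta_2).
\end{equation}
If $l\ge1$, then $q_1\ge\pi+\theta_1/2>\theta_1$. If $l=0$, we substitute
$q_2=\theta_1+\theta_2-q_1$ in \eqref{basic}. In either case
\begin{equation}\label{second}
 q_1\ge\theta_1\Big(1-\frac{\theta_2}{2\pi}\Big).
\end{equation}

To attain these bounds, take $n_1=1$ and $n_2=2$ in \eqref{weights}. Then
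\[
 p_1=\theta_1\Big(1-\frac{\theta_2}{2\pi}\Big),\qquad
 p_2=\theta_2\Big(1+\frac{\theta_1}{2\pi}\Big),\qquad
 p_1+p_2=\theta_1+\theta_2 .
\]
If $p_1\ge p_2$, equality holds in \eqref{second}. Otherwise, lower both
phases by $\sigma$. At $\sigma=\theta_2$ the second weight vanishes, so for
some $\sigma\in(0,\theta_2]$ both weights equal
$\frac12(\theta_1+\theta_2)-\sigma$. We use this drive and then restore the
phase by two pulses, $\sigma e_1e_1^\dagger$ and $\sigma e_2e_2^\dagger$, each
of unit duration. They add $\sigma$ times the identity to $Q$, and equality
holds in \eqref{trace}. In both cases the ground-state energy is zero at all
times.

We conclude that the minimum operation time of an arbitrary one-qubit gate is
\begin{equation}\label{qubit}
 \tau=\frac\hbar E\max\Big\{\frac{\theta_1+\theta_2}2,\
       \theta_1\Big(1-\frac{\theta_2}{2\pi}\Big)\Big\}.
\end{equation}
The gate of \cite{ltw} has $\theta_1=\theta+\pi$ and $\theta_2=\theta$, and so
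\begin{equation}\label{not}
 \tau=\frac h{4E}\max\Big\{1+\frac{2\theta}\pi,\
       \Big(1+\frac\theta\pi\Big)\Big(2-\frac\theta\pi\Big)\Big\}.
\end{equation}
Note that, by \eqref{trace}, formula \eqref{ltw} remains the minimum over all
drives if $E$ is read as the mean of the energies of the two basis inputs. By
\eqref{not}, that time can be reached with energy at most $E$ on \emph{every}
input if and only if $\theta/\pi\ge(\sqrt5-1)/2$. Under the same constraint a
commuting drive needs $\frac h{4E}(2+2\theta/\pi)$, which exceeds \eqref{not}
for all $\theta>0$.

\bigskip

Let us turn to an arbitrary gate on $d$ levels. Define
\begin{equation}\label{W}
 \Gamma_j=\frac1{2\pi}\sum_{k>j}\theta_k\ln\frac k{k-1},\qquad
 W=\max_j\,\theta_je^{-\Gamma_j}.
\end{equation}
We shall bound $a(G)$ from above and from below by multiples of $W$. In what
follows $c$, $c_0$, $C$, and the constants implied by $O(\cdot)$ are positive
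and absolute.

\medskip

For the upper bound we choose the $n_j$ in \eqref{weights} so that the phases,
placed at the sites $n_j$, vary slowly on average. Put $\theta_k=0$ for $k>d$.
Divide the indices into blocks $B_1=\{1,2,3\}$ and
$B_m=\{k:3\cdot2^{m-2}<k\le3\cdot2^{m-1}\}$, $m\ge2$, and let $b_m$ be the
mean of $\theta_k$ over $B_m$. The $b_m$ are nonincreasing. Order each block
so that the partial sums of $\theta_k-b_m$ stay in $[-2\pi,2\pi]$. This is
done by taking a nonpositive term when the current sum is positive, and a
nonnegative one otherwise.

Give the sites $1$ and $2$ to $B_1$. For $m\ge1$ and $1\le l\le2^m$, let
$\lfloor l^2/2^{m+1}\rfloor$ of the sites $2^m+1,\dots,2^m+l$ go to $B_{m+1}$
and the others to $B_m$. Each block receives as many sites as it has elements,
and fills them in the chosen order. Let $x_n$ be the phase at site $n$, and
compare it with the nonincreasing sequence
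\[
 y_1=y_2=b_1,\qquad y_{2^m+l}=b_m+(b_{m+1}-b_m)\frac{2l-1}{2^{m+1}}.
\]
The partial sums of $x_n-y_n$ are at most $6\pi$ in modulus, since at most two
unfinished blocks and one rounding contribute to them. Also,
$0\le y_l-y_{l+1}\le4\pi/l$ and $0\le y_l<2\pi$, whence
$|y_l-y_n|\le8\pi|l-n|/n$. Summing by parts on each side of $n$, and then using
$\sum_{l<2n,\,l\ne n}1/(n-l)=0$, we get
\begin{equation}\label{hilbertsum}
 \sum_{l\ne n}\frac{x_l}{n-l}=\sum_{l\ne n}\frac{y_l}{n-l}+O(1)
 \le-\sum_{l\ge2n}\frac{y_l}l+O(1).
\end{equation}
Let $j\in B_m$, so that $n_j\le2^{m+1}$. We have $y_l\ge b_{i+1}$ for
$2^i<l\le2^{i+1}$, and $\theta_k\le b_{i-1}$ for $k\in B_i$. Therefore
\[
 \sum_{l\ge2n_j}\frac{y_l}l\ge\ln2\sum_{i\ge m}b_i-O(1)\ge2\pi\Gamma_j-O(1).
\]
With $1+x\le e^x$, \eqref{weights} and \eqref{hilbertsum} now give
$p_j\le C\theta_je^{-\Gamma_j}$ for every $j$. Thus
\begin{equation}\label{upper}
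 a(G)\le CW.
\end{equation}

\medskip

For the lower bound we encode an arbitrary drive in a triangular matrix $X$.
We then show that $X$ must have many small singular values if $q_1$ is small,
and that the eigenphases limit how small they can be.

Cut $[0,\tau]$ into intervals of length $\epsilon$, and write the integral of
$A$ over each as a sum of at most $d$ nonzero terms $v_kv_k^\dagger$. Number
the vectors $v_1,\dots,v_N$ from the last interval to the first, and make them
the columns of a matrix $V$. Then $VV^\dagger=Q$. The matrices
\[
 C_k=1-\frac{iv_kv_k^\dagger}{1+i|v_k|^2/2}
    =e^{-iv_kv_k^\dagger}+O(|v_k|^4)
\]
are unitary. Since $\dot U=-iUA$, the product $G_\epsilon=C_N\cdots C_1$ tends
to $G$ as $\epsilon\to0$. Let $X$ be the lower triangular $N\times N$ matrix
with
\[
 X_{kk}=1+\tfrac i2|v_k|^2,\qquad X_{kl}=iv_k^\dagger v_l\quad(k>l).
\]
Write $X=R+iJ$ with $R$ and $J$ Hermitian. Then $J=V^\dagger V/2$, so
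$0\le J\le q_1/2$. If $Xy=V^\dagger\psi$, forward substitution gives
$\psi-i\sum_{l\le k}y_lv_l=C_k\cdots C_1\psi$. Hence
\begin{equation}\label{livsic}
 G_\epsilon=1-iVX^{-1}V^\dagger,\qquad
 X^\dagger X^{-1}=1-iV^\dagger VX^{-1}.
\end{equation}
(The first expression is Liv\v sic's characteristic function; see \cite{gk}.)
These two matrices have the same eigenvalues other than $1$, with the same
geometric multiplicities.

Let $\Pi(\phi)$ be the projection on the negative spectral subspace of
\[
 M(\phi)=R-J\cot\frac\phi2
 =\frac{e^{i\phi/2}X^\dagger-e^{-i\phi/2}X}{2i\sin(\phi/2)},
 \qquad0<\phi<2\pi,
\]
and let $\nu(\phi)$ be its rank. By \eqref{livsic}, $\dim\ker M(\phi)$ is the
multiplicity of $e^{-i\phi}$ in $G_\epsilon$. The matrix $M$ increases with
$\phi$, and does so strictly on its kernel, because $Ju=Mu=0$ would imply
$Xu=0$. So $\nu$ drops at each eigenphase by its multiplicity. In other words,
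\[
 \nu(\phi)=\#\{j:\vartheta_j>\phi\},
\]
where the nonincreasing list $\vartheta$ consists of some number of entries
$2\pi$, followed by the eigenphases of $G_\epsilon$.

Placing entries $2\pi$ at the head of a list cannot decrease the quantity $W$
of \eqref{W}, since $\ln\frac k{k-1}$ decreases with $k$. As $\epsilon\to0$
along a subsequence, the eigenphases of $G_\epsilon$ tend to those of $G$,
except that some zeros may be replaced by $2\pi$. It therefore suffices to
prove $q_1\ge cW$ with $W$ and $\Gamma_j$ computed from $\vartheta$, as they
will be until \eqref{lower}. With $\ln^+=\max(\ln,0)$,
\[
 \Gamma_j=\frac1{2\pi}\int_0^{2\pi}\ln^+\frac{\nu(\phi)}j\,d\phi .
\]
We may assume $W>0$. Let the maximum in \eqref{W} be attained at $j=r$, and
put $L(\phi)=\ln^+(\nu(\phi)/r)$. If $\nu(\phi)=k>r$, then $\vartheta_k>\phi$,
and the maximality of $r$ gives
\[
 \frac\phi{2\pi}L(\phi)\le\Gamma_r-\Gamma_k
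 \le\ln\frac{\vartheta_r}{\vartheta_k}\le\ln\frac{2\pi}\phi .
\]
Consequently,
\begin{equation}\label{error}
 \int_0^{2\pi}\ln\big(1+L(\phi)\big)\,d\phi=O(1).
\end{equation}

\medskip

Let $s_1\le s_2\le\dots\le s_N$ be the singular values of $X$, and put
$\delta=\pi q_1/\vartheta_r$. If $\delta\ge\frac12$, then $q_1\ge W/2\pi$ and
we are done, so let $\delta<\frac12$. We have $\|J\|\le\delta$. For
$\phi<\vartheta_r$, the range of $\Pi(\phi)$ has dimension at least $r$, and
on it $R<J\cot(\phi/2)\le q_1/\phi$ as quadratic forms. Hence $R$ has at least
$r$ eigenvalues below $\delta$.

Let $m$ be the number of eigenvalues of $R$ in $(-4\delta,4\delta)$. Move
these to $-4\delta$ by adding to $R$ a Hermitian matrix $P$ of rank $m$ and
norm at most $8\delta$. For $0\le t\le1$ and $|\re\lambda|\le2\delta$, the
inverse of $R+P+itJ-\lambda$ exists and has norm at most $1/\delta$. By
continuity in $t$, the matrix $X+P$ has $r'\ge r$ eigenvalues in the left
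half-plane. All the eigenvalues of $X$ have real part $1$. So the function
\[
 \Delta(\lambda)=\frac{\det(X-\lambda)}{\det(X+P-\lambda)}
 =\det\big(1-P(X+P-\lambda)^{-1}\big)
\]
changes its argument by $2\pi r'$, in absolute value, along the imaginary
axis. In the strip $|\re\lambda|<2\delta$ it is analytic, has no zeros, and
satisfies $|\Delta|\le9^m$.

On the two rays $\lambda=iy$, $|y|\ge17\delta$, the matrix
$P(X+P-\lambda)^{-1}$ has rank $m$ and norm at most $\frac12$. There
$|\Delta|\ge2^{-m}$, and each ray contributes at most $m\pi/6$ to the change
of argument. The function $m\ln9-\ln|\Delta|$ is nonnegative and harmonic in
the strip, and is at most $m\ln18$ at $\lambda=17i\delta$. By Harnack's
inequality its gradient is $O(m/\delta)$ on the segment between the rays. By
the Cauchy--Riemann equations, this segment contributes $O(m)$. Thus $r=O(m)$.
Finally, $|Xu|\le5\delta|u|$ on the span of the $m$ eigenvectors of $R$ that
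we have counted, so that
\begin{equation}\label{small}
 s_m\le5\delta,\qquad m\ge c_0r .
\end{equation}

\medskip

To bound the singular values from below, we pass to the logarithm. For
$\im\zeta>0$, the matrix $R+\zeta J$ has a nonnegative imaginary part. It has
no real eigenvalue, for a corresponding eigenvector would be annihilated by
$J$ and would give a real eigenvalue of $X$. With the cut along the negative
imaginary axis, $\ln(R+\zeta J)$ is therefore analytic in $\zeta$. As for any
invertible matrix with nonnegative imaginary part, the imaginary part of this
logarithm lies between $0$ and $\pi$ \cite{gmn}. Its boundary value at
$\zeta=-\cot(\phi/2)$ is $\pi\Pi(\phi)$, for all but finitely many $\phi$.
Poisson's formula at $\zeta=i$ yields
\begin{equation}\label{poisson}
 \im\ln X=\frac12\int_0^{2\pi}\Pi(\phi)\,d\phi ,
\end{equation}
a case of the spectral shift representation of \cite{gmn}. For a Hermitian
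matrix $B$, let $\widetilde B$ be the Hermitian matrix with entries
$-i\sgn(k-l)B_{kl}$. Since $\ln X$ is lower triangular, and its diagonal
entries have nonnegative real parts, \eqref{poisson} implies
\begin{equation}\label{conj}
 -\re\ln X\le\frac12\int_0^{2\pi}\widetilde\Pi(\phi)\,d\phi .
\end{equation}

We estimate $\widetilde\Pi$ by imitating Zygmund's proof of the exponential
integrability of conjugate functions. The tool is Stahl's theorem
\cite{stahl}: if $Z$ is Hermitian and $0\le\Pi\le1$, there is a positive
measure $\mu$ on $[0,1]$ such that
$\tr e^{Z+\zeta\Pi}=\int e^{\zeta t}d\mu(t)$ for all complex $\zeta$. Take
$Z=\kappa\widetilde\Pi$ with $0<\kappa<\pi$. The matrix $\widetilde\Pi+i\Pi$
is triangular, with diagonal entries $i\Pi_{kk}$, so the value
$\zeta=i\kappa$ gives
\[
 \int e^{i\kappa t}d\mu(t)=\sum_ke^{i\kappa\Pi_{kk}} .
\]
On $[0,1]$, the function $f(t)=\cos\kappa t+\tan\frac\kappa2\sin\kappa t$ lies
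between $1$ and $1+\kappa t\tan\frac\kappa2$. Hence
\[
 \tr e^{\kappa\widetilde\Pi}=\int d\mu\le\int f\,d\mu=\sum_kf(\Pi_{kk})
 \le N+\nu\kappa\tan\frac\kappa2 .
\]
Let $g=g(\phi)$ be the mean of the $m$ largest eigenvalues of
$\widetilde\Pi(\phi)$. Since $\tr\widetilde\Pi=0$, and $e^x-1-x$ is convex and
nonnegative,
\[
 e^{\kappa g}-1-\kappa g\le\frac\nu m\,\kappa\tan\frac\kappa2 .
\]
Put $\ell=\ln^+(\nu/m)$ and $\kappa=\pi(\ell+1)/(\ell+2)$. The right side is
then at most $2(\ell+2)e^\ell$, and the left side is at least $e^{\kappa g}/2$
if $\kappa g\ge2$. So $\kappa g\le\ell+\ln(4\ell+8)$. As $\ell\le L+O(1)$ by
\eqref{small}, this gives
\begin{equation}\label{g}
 \pi g(\phi)\le L(\phi)+2\ln\big(1+L(\phi)\big)+O(1).
\end{equation}

For any matrix $Y$, $\ln\|e^Y\|$ is at most the largest eigenvalue of $\re Y$.
Apply this to the $m$th exterior power of $X^{-1}=e^{-\ln X}$. It shows that
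$-\ln(s_1\cdots s_m)$ is at most the sum of the $m$ largest eigenvalues of
$-\re\ln X$. Such a sum is a monotone and sublinear function of a Hermitian
matrix. Combining \eqref{small}, \eqref{conj}, \eqref{g}, and \eqref{error},
we obtain
\[
 \ln\frac1{5\delta}\le-\frac1m\ln(s_1\cdots s_m)
 \le\frac12\int_0^{2\pi}g(\phi)\,d\phi\le\Gamma_r+O(1).
\]
By the definition of $\delta$, this is
\begin{equation}\label{lower}
 q_1\ge c\,\vartheta_re^{-\Gamma_r}=cW .
\end{equation}

\medskip

From \eqref{upper} and \eqref{lower}, the minimum operation time of an
arbitrary gate, in any dimension, satisfies
\begin{equation}\label{general}
 c\,\frac{\hbar W}E\le\tau\le C\,\frac{\hbar W}E,\qquad
 W=\max_j\ \theta_j\prod_{k>j}\Big(1-\frac1k\Big)^{\theta_k/2\pi}.
\end{equation}
Thus many small eigenphases make a few large ones cheap. This cannot happen
with a commuting drive.

For instance, the $n$-qubit Toffoli gate has $d=2^n$, one eigenvalue $-1$, and
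all the others equal to $1$; the same is true of Grover's reflection. Multiply
the gate by $e^{-i\alpha}$. For $0\le\alpha<\pi$,
\[
 W=\max\big\{(\pi+\alpha)\,d^{-\alpha/2\pi},\ \alpha\big\},
\]
while $W\ge\pi/\sqrt2$ for $\pi\le\alpha<2\pi$. For large $d$, the choice
$\alpha=2\pi\ln\ln d/\ln d$ makes $W=\alpha$, and any $\alpha$ less than half
of this makes $W\ge\pi/\sqrt{\ln d}$. If the overall phase is free, the
minimum time is therefore
\begin{equation}\label{toffoli}
 \tau=\Theta\Big(\frac\hbar E\,\frac{\ln n}n\Big).
\end{equation}
A commuting drive needs $h/2E$ for every $n$. The time found in \cite{nb},
under a bound on the spectral width, is also independent of $n$.

\bigskip

For a numerical illustration, take the scale $h/4E\approx0.662$\,fs of the
calcium-ion example in \cite{ltw}, and $\theta=\pi/2$. Formula \eqref{ltw}
gives $1.32$\,fs. If the energy bound is to hold for all inputs, the best
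commuting drive takes $1.99$\,fs, while the true minimum \eqref{not} is
$1.49$\,fs.

\bigskip

Suppose now that $d\ge2$ and that the gate is only required to displace one
state $\psi$, so that
\begin{equation}\label{overlap}
 |\langle\psi|G|\psi\rangle|\le\cos\gamma,\qquad0<\gamma\le\pi/2,
\end{equation}
the energy bound still being imposed on all inputs. This problem can be solved
exactly in every dimension. Put
\[
 S(\omega)=\sum_{k=1}^{d-1}\frac{q_k}{\omega+2\pi(k-1)} .
\]
We claim that if $0<\omega\le\pi$ and $S=S(\omega)<1$, then
$\theta_1-\theta_d\le\omega$. We may assume that $\eta=\theta_1-\omega$ is
positive, and we shall show that all the eigenphases exceed $\eta$.

First we bound $q_d$. Let $\rho_k=1/(\theta_1+2\pi(k-1))$, and let $\bar\rho$
be the mean of $\rho_1,\dots,\rho_{d-1}$. Then $\eta\bar\rho<1$, and by
convexity
\[
 \bar\rho\ge\frac1{\theta_1+\pi(d-2)}\ge2\rho_d ,
\]
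where the last step uses $\theta_1\le2\pi$. Both $\rho_k$ and the terms of $S$
are nonincreasing in $k$. So \eqref{basic} and Chebyshev's sum inequality give
\[
 1\le\sum_{k<d}\frac{q_k(1-\eta\rho_k)}{\omega+2\pi(k-1)}+q_d\rho_d
  \le S(1-\eta\bar\rho)+q_d\rho_d\le1-2\eta\rho_d+q_d\rho_d ,
\]
that is, $q_d\ge2\eta$.

Next, for a unit vector $\xi\in\mathbb C^d$, let
$w=T^\dagger\xi/\|T^\dagger\xi\|$, $s(t)=\int_0^t|w|^2$, and
$u=e^{i\eta s}w$. In \eqref{fourier}, with $\phi=\eta$, we then have $u_0=w$
and
\[
 |Tu_0|^2=\frac{\langle\xi|Q^2|\xi\rangle}{\langle\xi|Q|\xi\rangle}\ge q_d .
\]
The remaining $|Tu_n|^2$ add up to at most $\tr Q-q_d$, so any $k$ of them add
up to at most $q_1+\dots+q_{\min(k,d-1)}$. Since $\eta+\omega<2\pi$,
\begin{equation}\label{above}
 \langle u|K_\eta|u\rangle\ge\frac{q_d}\eta-\sum_{k=1}^{d-1}
 \frac{q_k}{2\pi k-\eta}\ge2-S>1 .
\end{equation}
The map $\xi\mapsto u$ is continuous and odd on a sphere of dimension $2d-1$.
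If $K_\eta$ had fewer than $d$ eigenvalues above $1$, the Borsuk--Ulam theorem
would give a $\xi$ for which $u$ is orthogonal to all the corresponding
eigenvectors. This contradicts \eqref{above}.

On the other hand, $q_1/2\pi+q_d/(2\pi d)\le q_1/\omega$, and the other terms
of $F(2\pi)$ are at most the corresponding terms of $S$. Hence $F(2\pi)<1$,
and by \eqref{F} we have $K_\phi<1$ for $\phi$ near $2\pi$. Each of the $d$
largest eigenvalues of $K_\phi$ must therefore equal $1$ for some
$\phi\in(\eta,2\pi)$. By \eqref{bs}, all $d$ eigenphases exceed $\eta$, as
claimed.

If $S(2\gamma)<1$, the claim applies to some $\omega<2\gamma$. Then
$|\langle\psi|G|\psi\rangle|\ge\cos(\omega/2)>\cos\gamma$ for every $\psi$.
So \eqref{overlap} requires $S(2\gamma)\ge1$, which bounds $q_1$ from below.
Conversely, use the drive \eqref{drive} with $n_j=j-1$, $p_d=0$, and
\[
 p_1=\dots=p_{d-1}=\Big[\sum_{k=0}^{d-2}\frac1{2\gamma+2\pi k}\Big]^{-1}.
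\]
By \eqref{secular}, the resulting gate has both $2\gamma$ and $0$ among its
eigenphases, and an equal superposition of the two eigenvectors gives equality
in \eqref{overlap}. The minimum time is thus
\begin{equation}\label{state}
 \tau_\gamma=\frac\hbar E\Big[\sum_{k=0}^{d-2}\frac1{2\gamma+2\pi k}\Big]^{-1},
 \qquad
 \tau_{\pi/2}=\frac h{2E}\Big[1+\frac13+\dots+\frac1{2d-3}\Big]^{-1}.
\end{equation}
This is a sharp Margolus--Levitin bound for driven systems. It is consistent
with \cite{hs}, where the energy of only one input is bounded. For a qubit,
driving gains nothing over a constant Hamiltonian in this task. For large $d$
it gains a factor of about $\frac12\ln d$, and no more.

\medskip

These limits concern energy alone. The drive \eqref{drive} couples all the
levels that it uses, and its spectral width at each instant may be $d$ times
$E$, so \eqref{toffoli} is not a recipe for present hardware. We have not
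optimized the constants in \eqref{general}, and for $d\ge3$ the exact value of
$a(G)$ for a general gate remains to be found.

\end{document}
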